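\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}^1}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\head}[1]{\vspace{0.1in}\noindent{\bf #1}}

\begin{document}

\title{Global Regularity of the 3D Axisymmetric Navier-Stokes Equations
with Nearly Critical Anisotropic Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider axisymmetric Navier-Stokes flows with swirl that are periodic
along the axis and whose initial data vary on a radial scale $1/\epsilon$.
Hou, Lei and Li proved global regularity for data of size
$\epsilon^{\delta-1}$, $\delta>0$, that are odd in the axial variable.
We remove the oddness assumption, and we come within a logarithm of the
critical size $\epsilon^{-1}$. The angular vorticity may be of exactly
critical size. These results follow from one criterion, which also gives
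pointwise bounds that are uniform in time. For small profiles that are
analytic in the horizontal variables, we reach the critical size in both
the swirl and the vorticity.
\end{abstract}

\section{Introduction.}

It is not known whether a smooth finite energy solution of the unforced 3D
Navier-Stokes equations can become singular in finite time. The question is
open even for axisymmetric flows. Without swirl, these flows are globally
regular \cite{Lady68,UY68}. With swirl, the centrifugal force generates
angular vorticity, and the resulting radial motion can in turn amplify the
swirl. Few classes of data with large swirl are known for which this
feedback can be controlled.

In this paper we work on $\Omega=\R^2\times\T$, where $\T=\R/\mathbb{Z}$.
We consider data whose angular velocity and angular vorticity are
\begin{equation}\label{data}
u^\theta(r,z,0)=\frac{A}{\epsilon}\,U_0(\epsilon r,z),\qquad
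\omega^\theta(r,z,0)=\frac{B}{\epsilon}\,W_0(\epsilon r,z),
\end{equation}
with fixed profiles $U_0=rU_1$, $W_0=rW_1$ and small $\epsilon$. Hou, Lei
and Li \cite{HLL08} proved global regularity when $A=B=\epsilon^\delta$ with
$0<\delta<1$, the data are odd in $z$, and $U_1\in L^{4q}$, $W_1\in L^{2q}$
for some $q>1/\delta$. We know of no later improvement of their theorem.
The limiting case $\delta=0$ of (\ref{data}) is the hydrostatic scaling, in
which radial transport over the distance $1/\epsilon$ takes the same time as
diffusion across one period. We call this case critical.

We prove global regularity, with no parity assumption in $z$, in each of the
following situations. Here $\ell=\log(1/\epsilon)$, the letter $c$ denotes a
small constant, and precise hypotheses are given in Sections 4 and 5.
\begin{itemize}
\item $A=B=\epsilon^\delta$, for all the profiles of \cite{HLL08}, whether
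or not they are odd.
\item $A=\epsilon^\delta$ and $B=1$, if $\|W_1\|_{L^\infty}\le c\delta$.
\item $A=c\,\ell^{-3/4}$ and $B=c\,\ell^{-1}$, or
$A=B=c\,\ell^{-1}\log\ell$, for bounded profiles with $U_1\in L^4$.
\item $A=B=1$, for small profiles that are analytic in the horizontal
variables and such that $W_0$ has mean zero in $z$.
\end{itemize}
The first three statements are consequences of Theorem 1. It says that the
solution is global as soon as
\begin{equation}\label{crit}
p\,\Big\|\frac{\omega_0^\theta}{r}\Big\|_{L^p+L^\infty}
+p^{3/2}\,\Big\|\frac{u_0^\theta}{r}\Big\|_{L^{2p}}^2<c_*
\end{equation}
for some $p\ge2$, where $c_*$ is an absolute constant. The fourth statement
is Theorem 2. We do not settle the case $A=B=1$ for small profiles that are
merely bounded, or merely smooth. There a logarithmic gap remains; see
Remark 3.

These data are large. The scale invariant quantity
$\|ru_0^\theta\|_{L^\infty}$ is of order $A\epsilon^{-2}$. This puts them
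outside the scope of the small swirl theorems of Lei-Zhang \cite{LZ17} and
Wei \cite{Wei16}, and of their recent sharpening by Palasek \cite{Pal26}
(see also Zhou \cite{Zhou26}). Those theorems are set in $\R^3$. They
require $ru^\theta$ to be small, the best threshold being a negative power
of the logarithm of other norms of the data. Related criteria are given in
\cite{CFZ17}, and the current state of the small swirl problem is described
in \cite{BH26}.

By the scaling invariance of the equations, (\ref{data}) is equivalent to
\begin{equation}\label{thin}
u^\theta(r,z,0)=\frac{A}{\epsilon^2}\,U_0\Big(r,\frac z\epsilon\Big),\qquad
\omega^\theta(r,z,0)=\frac{B}{\epsilon^3}\,W_0\Big(r,\frac z\epsilon\Big)
\end{equation}
on a domain of period $\epsilon$. For (\ref{thin}),
$\|\nabla{\bf u}_0\|_{L^2}^2$ is of order $(A^2+B^2)\epsilon^{-5}$. The
theory of thin periodic domains without symmetry \cite{RS93,IR01,KZ07}
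allows at most the order $\epsilon^{-1}$ for the $z$-dependent part of the
data. At the hydrostatic scaling, the results known to us need analytic
data, or Gevrey data with a convexity condition. See Paicu-Zhang-Zhang
\cite{PZZ20} and Wang-Wang-Zhang \cite{WWZ20}, who treat a two-dimensional
strip. By contrast, (\ref{crit}) involves no radial derivative of the
profiles.

The proof in \cite{HLL08} couples $L^p$ estimates for $u^\theta/r$ and
$\omega^\theta/r$, and closes them with the Poincar\'e inequality in $z$.
That inequality is where oddness is used. For general data, the $z$-averages
of these two functions decay only on the time scale $\epsilon^{-2}$, and
the dissipation no longer controls the solution. We use instead that both
nonlinear terms contain a factor with mean zero in $z$. On each circle
$\{r={\rm const}\}$ they are therefore quadratic in oscillations, and we
construct a convex functional whose dissipation controls these oscillations
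with the right dependence on $p$.

Several ingredients are borrowed. The variables are those of Hou-Li
\cite{HL08}, and the five-dimensional point of view is taken from
\cite{HLL08}. A planar analogue of the bound (\ref{vinf}) below appears in
the work of Gallay-Slijep\v{c}evi\'c \cite{GS14}. Multiplying a high power
of one unknown by a convex function of another is a device familiar from
chemotaxis \cite{Tao11}. Lemma 3 is Nash's argument \cite{Nash58}. Theorem 2
adapts the method of a decreasing radius of analyticity, as used by
Chemin-Gallagher-Paicu \cite{CGP11} and in \cite{PZZ20}, to Fourier $L^1$
norms like those of Lei-Lin \cite{LL11}.

Section 2 contains the equations and the local theory. In Section 3 we prove
three estimates whose constants do not depend on $p$. The main result is
stated and proved in Section 4. Section 5 treats the critical case for
analytic profiles.

\section{Formulation}

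We study
\begin{equation}\label{nse}
{\bf u}_t+({\bf u}\cdot\nabla){\bf u}=-\nabla\Pi+\Delta{\bf u},\qquad
\nabla\cdot{\bf u}=0,\qquad {\bf u}|_{t=0}={\bf u}_0
\end{equation}
on $\Omega$. Points are written $(x_h,z)$, with $r=|x_h|$. We write
$\|\cdot\|_q$ for the norm of $L^q(\Omega)$, and
\[
\|w\|_{L^p+L^\infty}=\inf\{\|w'\|_p+\|w''\|_\infty:\ w=w'+w''\}.
\]

We use the standard local theory \cite{FJR72,Kato84}. On $\Omega$ it follows
by contraction from the bounds $Ct^{-1/2}$ and $Ct^{-7/8}$, $t\le1$, for
$e^{t\Delta}\mathbb{P}\nabla\cdot$ as an operator from $L^2$ to $L^2$ and to
$L^4$. Here $\mathbb{P}$ is the Leray projection. For divergence free
${\bf u}_0\in L^2\cap L^4$ there is a unique maximal mild solution
${\bf u}\in C([0,T^*);L^2\cap L^4)$, with the following properties.
\begin{itemize}
\item It is smooth in $t>0$ with values in every $H^k$, and
$\|{\bf u}(t)\|_2\le\|{\bf u}_0\|_2$. It is smooth up to $t=0$ if
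${\bf u}_0$ lies in every $H^k$.
\item If ${\bf u}_0^n\to{\bf u}_0$ in $L^2\cap L^4$ and $T<T^*$, then the
solutions ${\bf u}^n$ exist on $[0,T]$ for large $n$ and converge to
${\bf u}$ in $C([0,T];L^2\cap L^4)$.
\item If $T^*<\infty$, then $\|{\bf u}(t)\|_4\to\infty$ as $t\to T^*$.
\end{itemize}
By global regularity we mean that $T^*=\infty$.

Axisymmetry is preserved by the flow. We write
\[
{\bf u}={\bf b}+u^\theta{\bf e}_\theta,\qquad
{\bf b}=v^r{\bf e}_r+v^z{\bf e}_z,\qquad
\omega^\theta=\partial_zv^r-\partial_rv^z .
\]
Then $\nabla\cdot{\bf b}=0$ and
$\nabla\times{\bf b}=\omega^\theta{\bf e}_\theta$. Set
\[
u_1=\frac{u^\theta}{r},\qquad \omega_1=\frac{\omega^\theta}{r},\qquad
v_1=\frac{v^r}{r}.
\]
The angular components satisfy
\begin{align}
u^\theta_t+{\bf b}\cdot\nabla u^\theta&=(\Delta-r^{-2})u^\theta-v_1u^\theta,
\label{eq-u}\\
\omega^\theta_t+{\bf b}\cdot\nabla\omega^\theta
&=(\Delta-r^{-2})\omega^\theta+(u_1u^\theta)_z+v_1\omega^\theta .
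\label{eq-w}
\end{align}
When ${\bf u}$ lies in every $H^k$, the functions $u_1,\omega_1,v_1$ are
smooth and even in $r$ \cite{LW09}. Their derivatives are bounded, and they
also lie in every $H^k(\Omega)$. Let
\[
\Delta_5=\partial_r^2+\frac3r\partial_r+\partial_z^2,\qquad
L=\partial_t+{\bf b}\cdot\nabla-\Delta_5 .
\]
As in \cite{HL08}, we have
\begin{equation}\label{sys}
Lu_1=-2v_1u_1,\qquad L\omega_1=(u_1^2)_z,\qquad
\Delta_5v_1=(\omega_1)_z .
\end{equation}
Averaging $(rv^r)_r+(rv^z)_z=0$ in $z$ gives
\begin{equation}\label{mean}
\int_{\T}v_1(r,z,t)\,dz=0\qquad\mbox{for every } r\ge0 .
\end{equation}
Finally, let $F(r,z)\ge0$ be $C^2$ on $\Omega$ and decay at infinity. Since
$\nabla\cdot{\bf b}=0$ and $\Delta_5=\Delta+\frac2r\partial_r$,
\begin{equation}\label{intL}
\int_\Omega LF\,dx=\frac{d}{dt}\int_\Omega F\,dx+4\pi\int_{\T}F(0,z,t)\,dz
\ \ge\ \frac{d}{dt}\int_\Omega F\,dx .
\end{equation}

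\section{Three estimates with absolute constants}

A function of $(r,z)$ can be viewed as a function on $\R^4\times\T$, with
$r=|y|$ and $y\in\R^4$. Then $\Delta_5$ is the Laplacian, and $r\,dr$ is a
constant multiple of $|y|^{-2}dy$. In \cite{HLL08} this weight is handled by
the weighted Calder\'on-Zygmund inequality. We use instead that it is
superharmonic.

\head{Lemma 1.} {\it Let $\nu$ be a rotation invariant nonnegative measure
on $\R^4$ with finite mass $|\nu|$. For $1\le q<\infty$,
\[
\int_{\R^4}|\nu*g|^q\,\frac{dy}{|y|^2}
\le|\nu|^q\int_{\R^4}|g|^q\,\frac{dy}{|y|^2}.
\]
In particular, $e^{t\Delta_5}$ is a contraction on the axisymmetric
functions in $L^q(\Omega)$, for $1\le q\le\infty$.}

\head{Proof of Lemma 1.} The average of $|\cdot|^{-2}$ over the sphere with
center $y$ and radius $\rho$ is $\min(|y|^{-2},\rho^{-2})$. Hence
$\nu*|y|^{-2}\le|\nu|\,|y|^{-2}$. By H\"older's inequality,
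$|\nu*g|^q\le|\nu|^{q-1}\,\nu*|g|^q$. We integrate this against $|y|^{-2}$
and use Fubini's theorem. For the last assertion, note that $e^{t\Delta_5}$
is the product of convolutions with probability densities on $\R^4$ and on
$\T$. \hfill$\Box$

\vspace{0.1in}
The next lemma bounds the radial velocity by the oscillation of the
vorticity in $z$. The weight $g$ in its second part may vary arbitrarily
fast, as long as its derivative is controlled by $d$.

\head{Lemma 2.} {\it Let ${\bf u}$ be axisymmetric, divergence free and in
every $H^k$. Set
\[
N(r)=\max_z|v_1(r,z)|,\qquad
o(r)=\osc_z\omega_1=\max_z\omega_1(r,z)-\min_z\omega_1(r,z).
\]
There is an absolute constant $C_0$ such that
\begin{equation}\label{vinf}
\|v_1\|_\infty\le C_0\|\omega_1\|_\infty .
\end{equation}
Moreover, let $g,d\ge0$ be continuous functions of $r$, and let $\kappa>0$.
Suppose that
\begin{equation}\label{hyp2}
|g(r)-g(r')|\le\Big|\int_r^{r'}d(\rho)\,d\rho\Big|,\qquad
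o\le\kappa,\qquad g\,o\le\kappa\,d .
\end{equation}
Then
\begin{equation}\label{vw}
\int_0^\infty g^2N^2\,r\,dr\le C_0^2\kappa^2\int_0^\infty d^2\,r\,dr .
\end{equation}}

\head{Proof of Lemma 2.} Let $P_s$ and $H_s$ be the heat kernels of $\R^4$
and $\T$. By (\ref{mean}), $e^{s\Delta_5}v_1\to0$ uniformly as
$s\to\infty$. The last equation in (\ref{sys}) therefore gives
\[
v_1=-\int_0^\infty e^{s\Delta_5}(\omega_1)_z\,ds
=-\int_0^\infty(P_s\otimes H_s')*\omega_1\,ds .
\]
The function $H_s'$ has mean zero, and
$\|H_s'\|_{L^1(\T)}\le Cs^{-1/2}e^{-s}$. It follows that, on $\R^4$,
\[
N\le J*o,\qquad J=\int_0^\infty\|H_s'\|_{L^1(\T)}P_s\,ds .
\]
The kernel $J$ is radial and nonnegative, and
$\int(1+|\xi|)J(\xi)\,d\xi<\infty$. We take $C_0$ to be twice this integral.
This proves (\ref{vinf}).

For $y,\xi\in\R^4$, the hypotheses (\ref{hyp2}) give
\begin{align*}
g(y)\,o(y-\xi)&\le g(y-\xi)\,o(y-\xi)+\kappa\,|g(y)-g(y-\xi)|\\
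&\le\kappa\,d(y-\xi)+\kappa\,|\xi|\int_0^1d(y-\tau\xi)\,d\tau .
\end{align*}
Multiply by $J(\xi)$ and integrate in $\xi$. We obtain
$gN\le\kappa\,\nu*d$, where $\nu$ is a rotation invariant measure of mass
$C_0/2$. Now (\ref{vw}) follows from Lemma 1 with $q=2$. \hfill$\Box$

\vspace{0.1in}
The last lemma is a smoothing estimate that does not depend on the size of
the drift.

\head{Lemma 3.} {\it There is an absolute constant $C_1\ge1$ with the
following property. Let $0<t-s\le1$, and let ${\bf b}$ be smooth, bounded
and divergence free. Let $w\ge0$ be axisymmetric, belong to
$C^1([s,t];H^k)$ for every $k$, and satisfy $Lw\le0$. Then for
$2\le p<\infty$,
\[
\|w(t)\|_p\le\|w(s)\|_p,\qquad
\|w(t)\|_\infty\le C_1(t-s)^{-\frac{3}{2p}}\|w(s)\|_p .
\]}

\head{Proof of Lemma 3.} For $q\ge2$, (\ref{intL}) gives
\[
\frac{d}{dt}\int_\Omega w^q\,dx\le-q(q-1)\int_\Omega w^{q-2}|\nabla w|^2\,dx .
\]
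This proves the first inequality. Put $h=w^q$. Then $\|h\|_1$ is
nonincreasing, and the same estimate with exponent $2q$ gives
$\frac{d}{dt}\|h\|_2^2\le-2\|\nabla h\|_2^2$. The embedding
$H^1(\Omega)\subset L^6(\Omega)$ implies
$\|h\|_2^{10/3}\le C\|h\|_1^{4/3}\|h\|_{H^1}^2$. Thus
$E(\tau)=e^{-2\tau}\|h(t_0+\tau)\|_2^2$ satisfies
$E'\le-C^{-1}\|h(t_0)\|_1^{-4/3}E^{5/3}$. Integrating, we find for
$0<\tau\le1$ that
\[
\|w(t_0+\tau)\|_{2q}\le(C\tau^{-3/4})^{1/q}\,\|w(t_0)\|_q ,
\]
with $C$ absolute. We apply this on consecutive intervals, with $q_j=2^jp$
and $\tau_j=2^{-j-1}(t-s)$ for $j\ge0$. Since
$\sum1/q_j=\sum j/q_j=2/p\le1$, the product of the constants is at most
$C_1(t-s)^{-3/(2p)}$. Letting $j\to\infty$ finishes the proof.
\hfill$\Box$

\section{The main result and its proof}

We can now state the main theorem.

\head{Theorem 1.} {\it There are absolute constants $c_*>0$ and $C_*$ such
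that the following holds. Let $2\le p<\infty$, and let
${\bf u}_0\in L^2\cap L^4(\Omega)$ be axisymmetric and divergence free. Set
\[
a=\|u_1(0)\|_{2p},\qquad
M=\|\omega_1(0)\|_{L^p+L^\infty}+\sqrt p\,a^2 .
\]
If $pM<c_*$, then (\ref{nse}) has a unique global regular solution. For all
$t>0$ it satisfies
\begin{equation}\label{bounds}
\begin{gathered}
\|u_1(t)\|_{2p}\le3a,\qquad
\|u_1(t)\|_\infty\le C_*a\,\big(1+t^{-\frac{3}{4p}}\big),\\
\|\omega_1(t)\|_\infty\le C_*M\,\big(1+t^{-\frac{3}{2p}}\big).
\end{gathered}
\end{equation}}

For the anisotropic data we obtain the following.

\head{Corollary 1.} {\it Let ${\bf u}_0\in L^2\cap L^4$ be given by
(\ref{data}), with $A,B\ge0$ and $\ell=\log(1/\epsilon)\ge2$. The solution
is globally regular in each of the following cases.
\begin{enumerate}
\item[(i)] $A=B=\epsilon^\delta$, $U_1\in L^{2p}$ and
$W_1\in L^p+L^\infty$, where $p\ge2$ and $p>2/\delta$, and $\epsilon$ is
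small.
\item[(ii)] $A=\epsilon^\delta$, $B=1$, $U_1\in L^{2p}$ and
$\|W_1\|_\infty\le c_*/(2p)$, where $p\ge2$ and $p>1/\delta$, and $\epsilon$
is small.
\item[(iii)] $U_1\in L^4\cap L^\infty$, $W_1\in L^\infty$, and
\[
A\le\frac{c}{\ell^{3/4}},\quad B\le\frac{c}{\ell},
\qquad\mbox{or}\qquad A,B\le\frac{c\log\ell}{\ell}.
\]
\end{enumerate}
In (i) and (ii), $\delta>0$, and the threshold for $\epsilon$ depends only
on $\delta$, $p$ and the stated norms of the profiles. In (iii), $c>0$
depends only on the stated norms.}

\head{Proof of Corollary 1.} We have $u_1(0)=AU_1(\epsilon r,z)$ and
$\omega_1(0)=BW_1(\epsilon r,z)$. Hence $a=A\epsilon^{-1/p}\|U_1\|_{2p}$,
and
\[
\|\omega_1(0)\|_{L^p+L^\infty}\le
B\min\big(\epsilon^{-2/p}\|W_1\|_{L^p+L^\infty},\ \|W_1\|_\infty\big).
\]
Cases (i) and (ii) follow at once. In (iii), $\|U_1\|_{2p}$ is bounded
uniformly in $p\ge2$. For the first alternative take $p=\ell$, so that
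$\epsilon^{-1/p}=e$. For the second take $p=8\ell/\log\ell$. Then
$A,B\le8c/p$ and $\epsilon^{-1/p}=\ell^{1/8}\le p^{1/4}$. In both cases
$pM\le C(c+c^2)$, with $C$ depending only on the norms of the profiles.
\hfill$\Box$

\head{Remark 1.} Case (i) with $p=2q$ contains the theorem of \cite{HLL08}.
Indeed, the data there satisfy ${\bf u}_0\in L^2$, $u_0^\theta\in L^{4q}$
and $\omega_0^\theta\in L^{2q}$ with $q>1$, and so they belong to $L^4$. By
scaling, Corollary 1 applies equally to (\ref{thin}). In (ii), if
$U_1\in L^4\cap L^\infty$ and $\delta<1$, we may take $p=2/\delta$. The
condition on the vorticity is then $\|W_1\|_\infty\le c_*\delta/4$.

\head{Remark 2.} Theorem 1 also gives a criterion in which the energy enters
only through a logarithm. Let $\Lambda=\log(e^2+\|u_0^\theta\|_2)$. There is
an absolute $c\in(0,1)$ such that the solution is global whenever
\[
|u_0^\theta|\le c\,\Lambda^{-3/4}\,r,\qquad
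|\omega_0^\theta|\le c\,\Lambda^{-1}\,r .
\]
To see this, take $p=\Lambda$. Then
$\|u_1(0)\|_2^2\le\pi+\|u_0^\theta\|_2^2\le e^{2p}$. By interpolation,
$a\le e\,(c\,p^{-3/4})^{1-1/p}\le2e\sqrt c\,p^{-3/4}$, and so
$pM\le(1+4e^2)c$.

\head{Remark 3.} One would like to replace $\Lambda$ by $1$ in Remark 2.
This would give the critical case $A=B=1$ for all small bounded profiles. We
have not been able to prove it. Our argument recovers a supremum from an
$L^p$ norm over a volume of order $\epsilon^{-2}$, and it needs $pM$ to be
small. The logarithm is the price of meeting both requirements.

Some smallness at the critical size is to be expected in any theorem of this
type. Given arbitrary smooth compactly supported data, the profiles
$U_1(r,z)=u_1(r/\epsilon,z,0)$ and $W_1(r,z)=\omega_1(r/\epsilon,z,0)$ are
bounded in $L^2\cap L^\infty$, uniformly in $\epsilon\le1$. Hence a theorem
for $A=B=1$ and profiles of any size, with a threshold for $\epsilon$
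depending only on these norms, would solve the general axisymmetric problem
on $\Omega$.

\head{Proof of Theorem 1.} We may enlarge $a$ slightly, and $M$ accordingly,
and pass to the limit in (\ref{bounds}) at the end. So we assume that $a>0$,
and that $\omega_1(0)=w'+w''$ with $\|w'\|_p+\|w''\|_\infty\le M$. In Steps
1--3 we also assume that ${\bf u}_0$ lies in every $H^k$.

Let $\eta\in(0,1)$ be a small absolute constant to be chosen, and let
$c_*=\eta^2$. Define
\[
m=\frac M\eta,\qquad \mu=\frac{a^2}{m},\qquad
X=\frac{\omega_1}{m},\qquad Y=\frac{u_1}{a}.
\]
Then
\begin{equation}\label{small}
pm\le\eta,\qquad \sqrt p\,\mu\le\eta,
\end{equation}
and (\ref{sys}) becomes
\begin{equation}\label{XY}
LX=2\mu YY_z,\qquad LY=-2v_1Y .
\end{equation}
Fix a smooth even function $\phi$ with $\phi=0$ on $[-1,1]$,
$0\le\phi''\le2$, and $\phi'=1$ on $[2,\infty)$. It satisfies
\[
(|X|-2)_+\le\phi(X)\le(|X|-1)_+,\qquad |\phi'|\le1,\qquad (\phi')^2\le4\phi .
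\]
The last inequality follows by integrating $2\phi'\phi''\le4\phi'$ on the
positive axis. We will estimate
\[
V=\phi(X)+Y^2 .
\]
Since $|w''|\le m$, we have $\phi(X)\le|w'|/m$ at $t=0$. Therefore
$\|V(0)\|_p\le2$.

\vspace{0.1in}\noindent
{\it Step 1. A pointwise inequality.} By (\ref{XY}),
\[
LV=2\mu\phi'YY_z-4v_1Y^2-\phi''|\nabla X|^2-2|\nabla Y|^2
\le\Big(\frac{\mu^2}{2}+4|v_1|\Big)Y^2 .
\]
Here the source of vorticity has been absorbed by the dissipation of the
swirl. Thus $LV\le\lambda V$, where $\lambda(t)=\mu^2/2+4\|v_1(t)\|_\infty$.
By (\ref{vinf}), (\ref{small}) and $|X|\le2+V$, there is an absolute
constant $C_2$ such that
\begin{equation}\label{lam}
\lambda(t)\le C_2\eta\,\big(1+\|V(t)\|_\infty\big).
\end{equation}
We apply Lemma 3 to $V\exp(-\int\lambda)$. For $0<t-s\le1$ this gives
\begin{equation}\label{smooth}
\|V(t)\|_p\le e^{\int_s^t\lambda}\|V(s)\|_p,\qquad
\|V(t)\|_\infty\le C_1(t-s)^{-\frac{3}{2p}}e^{\int_s^t\lambda}\|V(s)\|_p .
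\end{equation}

\vspace{0.1in}\noindent
{\it Step 2. A Lyapunov functional.} Put
\[
K_0=32C_1,\qquad K=K_0+2,\qquad \beta=\frac{1}{16K^2},\qquad
G(X)=1+\beta X^2 .
\]
We claim that, if $\eta$ is small enough, then
\begin{equation}\label{lyap}
\frac{d}{dt}\int_\Omega V^pG(X)\,dx\le0
\qquad\mbox{whenever}\quad\|V(t)\|_\infty\le K_0 .
\end{equation}
At such a time, $|X|$, $|Y|$ and $V^{1/2}$ are at most $K$, and $1\le G\le2$.
In this step $C$ denotes constants that depend only on $K$ and $C_0$. They
are independent of $p$ and $\eta$.

Let $F=V^pG$ and $f=V^{p/2}$. Since $p\ge2$, $F$ is $C^2$ and $f$ is $C^1$.
The chain rule and (\ref{XY}) give
\begin{equation}\label{LF}
LF=-Q-4p\,v_1h_1+2\mu p\,h_2Y_z ,
\end{equation}
where
\begin{align*}
h_1&=V^{p-1}Y^2G,\qquad
h_2=V^{p-1}Y\phi'G+\frac1pV^pYG',\\
Q&=G\Big[\frac{4(p-1)}{p}|\nabla f|^2
+pV^{p-1}\big(\phi''|\nabla X|^2+2|\nabla Y|^2\big)\Big]\\
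&\qquad+4G'f\,\nabla f\cdot\nabla X+2\beta f^2|\nabla X|^2 .
\end{align*}
By the choice of $\beta$,
\[
|4G'f\,\nabla f\cdot\nabla X|\le8\beta Kf|\nabla f||\nabla X|
\le|\nabla f|^2+\beta f^2|\nabla X|^2 .
\]
Since $4(p-1)/p\ge2$, we conclude that
\begin{equation}\label{D}
Q\ge\cD:=|\nabla f|^2+\beta f^2|\nabla X|^2
+pV^{p-1}\big(\phi''|\nabla X|^2+2|\nabla Y|^2\big).
\end{equation}
The second term of $\cD$ is the reason for the factor $G$. It controls
$\nabla X$ also where $\phi''$ vanishes.

From (\ref{D}) we read off
\begin{gather}
f|X_z|\le C\sqrt\cD,\qquad f|Y_z|\le Cp^{-1/2}\sqrt\cD,\label{b1}\\
pV^{p-1}|V_z|+V^p|X_z|+V^{p-\frac12}\big(|Y_z|+\phi''|X_z|\big)
\le Cf\sqrt\cD .\label{b2}
\end{gather}
The derivatives of $h_1$ and $h_2$ are
\begin{align*}
\partial_zh_1&=(p-1)V^{p-2}V_zY^2G+2V^{p-1}YY_zG+V^{p-1}Y^2G'X_z,\\
\partial_zh_2&=(p-1)V^{p-2}V_zY\phi'G
+V^{p-1}\big(Y_z\phi'G+Y\phi''X_zG+Y\phi'G'X_z\big)\\
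&\qquad+V^{p-1}V_zYG'+\frac1pV^p\big(Y_zG'+YG''X_z\big).
\end{align*}
We have $|Y|\le V^{1/2}\le K$ and $|\phi'|\le2V^{1/2}$. So every term above
is at most a constant times the left side of (\ref{b2}). Hence
\begin{equation}\label{hb}
|h_i|\le Cf^2,\qquad |\partial_zh_i|\le Cf\sqrt\cD,\qquad i=1,2 .
\end{equation}

We now fix $r$ and work on the circle $z\in\T$. Let
\[
g(r)=\Big(\int_{\T}f^2\,dz\Big)^{1/2},\qquad
d(r)=\Big(\int_{\T}\cD\,dz\Big)^{1/2},\qquad f_*(r)=\max_zf .
\]
Then $g\le f_*$ and $\osc_zf\le d$. By (\ref{hb}), $\osc_zh_i\le Cgd$. Let
$N$ be as in Lemma 2. Since $v_1$ has mean zero,
\begin{equation}\label{c1}
\Big|\int_{\T}v_1h_1\,dz\Big|\le N\osc_zh_1\le CNgd .
\end{equation}
Next we show that
\begin{equation}\label{c2}
\Big|\int_{\T}h_2Y_z\,dz\Big|\le Cp^{-1/2}d^2,\qquad g\,\osc_zX\le Cd .
\end{equation}
There are two cases.

Suppose first that $\min_zf\le f_*/2$. Then $g\le f_*\le2\osc_zf\le2d$. By
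(\ref{hb}) and (\ref{b1}),
\[
\int_{\T}|h_2Y_z|\,dz\le C\int_{\T}f\cdot f|Y_z|\,dz
\le Cp^{-1/2}gd\le Cp^{-1/2}d^2 .
\]
Also $g\,\osc_zX\le2Kg\le4Kd$.

Suppose instead that $f>f_*/2$ on the whole circle. Then $g\le2f$ at each
point, and (\ref{b1}) gives
\[
g\int_{\T}|Y_z|\,dz\le Cp^{-1/2}d,\qquad g\int_{\T}|X_z|\,dz\le Cd .
\]
The second of these bounds $g\,\osc_zX$. Since $Y_z$ has mean zero, the
first gives
\[
\Big|\int_{\T}h_2Y_z\,dz\Big|\le\osc_zh_2\int_{\T}|Y_z|\,dz
\le Cp^{-1/2}d^2 .
\]
This proves (\ref{c2}).

We have $\|f_r(r,\cdot)\|_{L^2(\T)}\le d(r)$, and
$\osc_z\omega_1=m\osc_zX\le2Km$. Together with (\ref{c2}), this shows that
(\ref{hyp2}) holds with $\kappa=Cm$. By (\ref{vw}) and the Cauchy-Schwarz
inequality,
\begin{equation}\label{c3}
\int_0^\infty Ngd\;r\,dr\le Cm\int_0^\infty d^2\,r\,dr .
\end{equation}
We integrate (\ref{LF}) over $\Omega$, and use (\ref{intL}), (\ref{D}) and
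(\ref{c1})--(\ref{c3}). The result is
\[
\frac{d}{dt}\int_\Omega F\,dx
\le-\big(1-Cpm-C\sqrt p\,\mu\big)\int_\Omega\cD\,dx .
\]
By (\ref{small}), the claim (\ref{lyap}) follows once $2C\eta\le1$. We fix
$\eta$ so that this holds and also
\begin{equation}\label{eta}
C_2\eta\,(1+K_0)\le\frac14 .
\end{equation}

\vspace{0.1in}\noindent
{\it Step 3. Closing the estimates.} Consider first $t\le1$, $t<T^*$. As
long as $\int_0^t\lambda\le1/2$, (\ref{smooth}) gives
\begin{equation}\label{early}
\|V(t)\|_p\le4,\qquad
\|V(t)\|_\infty\le4C_1t^{-\frac{3}{2p}}\le4C_1t^{-\frac34}.
\end{equation}
Then (\ref{lam}) and (\ref{eta}) give
$\int_0^t\lambda\le C_2\eta(1+16C_1)\le1/4$. By continuity, this bound and
(\ref{early}) hold for all such $t$.

If $T^*>1$, then $\|V(1)\|_\infty\le4C_1<K_0$. Suppose that
$\|V(t)\|_\infty\le K_0$ on an interval $[1,T]$ with $T<T^*$. On this
interval $\lambda\le1/4$, and (\ref{lyap}) gives
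$\|V(t)\|_p\le2^{1/p}\|V(1)\|_p\le8$. Thus for $t\in[1,T]$ we have
$\|V(t-1)\|_p\le8$ and $\int_{t-1}^t\lambda\le1/2$. By (\ref{smooth}) with
$s=t-1$,
\[
\|V(t)\|_\infty\le16C_1=K_0/2 .
\]
By continuity again, this holds on all of $[1,T^*)$. We have shown that
\[
\|V(t)\|_p\le8,\qquad
\|V(t)\|_\infty\le16C_1\big(1+t^{-\frac{3}{2p}}\big),\qquad 0<t<T^* .
\]
Since $u_1^2\le a^2V$ and $|\omega_1|\le m(2+V)$, this is (\ref{bounds}) on
$(0,T^*)$.

\vspace{0.1in}\noindent
{\it Step 4. General data, and continuation.} For general ${\bf u}_0$, let
${\bf u}_0^n=e^{\Delta/n}{\bf u}_0$. These fields lie in every $H^k$ and
converge to ${\bf u}_0$ in $L^2\cap L^4$. For axisymmetric $w$ we have
$e^{t\Delta}(rw\,{\bf e}_\theta)=r(e^{t\Delta_5}w)\,{\bf e}_\theta$. So
$u_1^n(0)=e^{\Delta_5/n}u_1(0)$ and
$\omega_1^n(0)=e^{\Delta_5/n}\omega_1(0)$. By Lemma 1, Steps 1--3 apply to
${\bf u}_0^n$ with the same $a$ and $M$. For each $t<T^*$ we have
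${\bf u}^n(t)\to{\bf u}(t)$ in $L^2$. Hence $u_1^n(t)$ and $\omega_1^n(t)$
converge in the sense of distributions away from the axis, and
(\ref{bounds}) holds for ${\bf u}$ on $(0,T^*)$.

Suppose that $T^*<\infty$. By (\ref{bounds}) and (\ref{vinf}), $u_1$ and
$v_1$ are bounded on $\Omega\times[T^*/2,T^*)$. Equations (\ref{eq-u}) and
(\ref{eq-w}) give
\begin{align*}
\frac{d}{dt}\|u^\theta\|_4^4&\le4\|v_1\|_\infty\|u^\theta\|_4^4,\\
\frac{d}{dt}\|\omega^\theta\|_2^2&\le2\|v_1\|_\infty\|\omega^\theta\|_2^2
+\frac12\|u_1\|_\infty^2\|{\bf u}_0\|_2^2 .
\end{align*}
Therefore $\|u^\theta\|_4$ and $\|\nabla{\bf b}\|_2=\|\omega^\theta\|_2$
stay bounded as $t\to T^*$. Since $H^1\subset L^4$, so does
$\|{\bf u}\|_4$. This contradicts the local theory. Thus $T^*=\infty$, and
Theorem 1 is proved. \hfill$\Box$

\section{The critical case for analytic profiles}

For analytic profiles the logarithm can be removed. Write a scalar or vector
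function on $\Omega$ as
\[
w=\sum_{k\in2\pi\mathbb{Z}}\int_{\R^2}e^{i(\xi\cdot x_h+kz)}\,
\widehat w(\xi,k)\,d\xi ,
\]
and for $\sigma\ge0$ set
\[
|w|_\sigma=\sum_k\int_{\R^2}e^{\sigma|\xi|}\,|\widehat w(\xi,k)|\,d\xi .
\]
This norm dominates $\|w\|_\infty$ and satisfies
$|ww'|_\sigma\le|w|_\sigma|w'|_\sigma$. The projection $\mathbb{P}$ does not
increase it. We write $\bar w$ for the average of $w$ in $z$, and
$\tilde w=w-\bar w$. The Fourier multiplier $|\xi|$ is denoted by $D$.

\head{Theorem 2.} {\it Let ${\bf u}_0\in L^2(\Omega)$ be axisymmetric and
divergence free, with $\bar v^z=0$ at $t=0$. If
$|{\bf u}_0|_{\sigma_0}\le\pi\sigma_0$ for some $\sigma_0>0$, then the
solution is globally regular, and
$|{\bf u}(t)|_{\sigma_0/2}\le|{\bf u}_0|_{\sigma_0}$ for all $t$.

In particular, let $U_0,W_0\in L^2$ satisfy $\overline{W_0}=0$ and
\[
|U_0{\bf e}_\theta|_{\rho}+|W_0{\bf e}_\theta|_{\rho}\le\pi\rho
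\]
for some $\rho>0$. Then the data (\ref{data}) with $A=B=1$ give a global
regular solution for every $\epsilon>0$.}

\head{Remark 4.} An example is $U_0=\gamma re^{-r^2}(1+\cos2\pi z)$ and
$W_0=\gamma re^{-r^2}\cos2\pi z$, with $\gamma$ a small absolute constant.
As in Section 4, the mean swirl decays only on the time scale
$\epsilon^{-2}$. Transport by this mean flow would cost a horizontal
derivative for that whole time. Axisymmetry turns it into a term of order
zero.

\head{Proof of Theorem 2.} We first deduce the second assertion from the
first. The field
${\bf b}_0=\nabla\times(-\Delta)^{-1}(\omega_0^\theta{\bf e}_\theta)$ has
only modes with $|k|\ge2\pi$. So $\bar v^z=0$ at $t=0$, and
$|{\bf b}_0|_\sigma\le|\omega_0^\theta{\bf e}_\theta|_\sigma$. By scaling,
$|{\bf u}_0|_{\rho/\epsilon}\le\pi\rho/\epsilon$, and we take
$\sigma_0=\rho/\epsilon$.

We turn to the first assertion. By (\ref{mean}),
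$\bar{\bf u}=r\bar u_1{\bf e}_\theta+\bar v^z{\bf e}_z$. Every axisymmetric
vector field ${\bf w}$ satisfies
$(r{\bf e}_\theta\cdot\nabla){\bf w}={\bf e}_z\times{\bf w}$. In particular,
$(\bar{\bf u}\cdot\nabla)\bar{\bf u}=-r\bar u_1^2{\bf e}_r$ is a gradient.
Using the subscript $h$ for horizontal components, we get
\begin{equation}\label{an1}
{\bf u}_t-\Delta{\bf u}=-\mathbb{P}\big[(\tilde{\bf u}_h\cdot\nabla_h){\bf u}
+\tilde v^z{\bf u}_z+\bar u_1\,{\bf e}_z\times\tilde{\bf u}
+\bar v^z{\bf u}_z\big].
\end{equation}
Here ${\bf u}_z=\partial_z{\bf u}$. Define $\zeta(x_h,t)\in\R^2$ by
\begin{equation}\label{an2}
\zeta_t-\Delta_h\zeta=-\overline{\tilde{\bf u}_h\tilde v^z},\qquad
\zeta|_{t=0}=0 .
\end{equation}
Average the third component of (\ref{nse}) in $z$. Since
$\nabla_h\cdot(\bar{\bf u}_h\bar v^z)=0$, we find that
$\bar v^z=\nabla_h\cdot\zeta$.

The coefficients in (\ref{an1}) and (\ref{an2}) satisfy
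\begin{equation}\label{an3}
\begin{gathered}
|\tilde{\bf u}|_\sigma\le\frac{1}{2\pi}|{\bf u}_z|_\sigma,\qquad
|\tilde v^z|_\sigma\le\frac{1}{2\pi}|D{\bf u}|_\sigma,\\
|\bar u_1|_\sigma\le|D{\bf u}|_\sigma,\qquad
|\bar v^z|_\sigma\le|D\zeta|_\sigma .
\end{gathered}
\end{equation}
The second bound follows from incompressibility. The third follows from
$\bar u_1(x_h)=\int_0^1\tau\,\bar\omega^z(\tau x_h)\,d\tau$, where
$\omega^z$ is the axial vorticity, because a dilation with $\tau\le1$ does
not increase $|\cdot|_\sigma$. Since $\frac{3}{2\pi}+\frac{1}{4\pi^2}<1$,
the norms of the right sides of (\ref{an1}) and (\ref{an2}) add up to at
most
\begin{equation}\label{an4}
|{\bf u}_z|_\sigma\,\big(|D{\bf u}|_\sigma+|D\zeta|_\sigma\big).
\end{equation}

We construct a nonincreasing function $\sigma(t)$, with
$\sigma(0)=\sigma_0$, such that
\begin{equation}\label{an5}
|{\bf u}(t)|_{\sigma(t)}+|\zeta(t)|_{\sigma(t)}
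+2\pi\big(\sigma_0-\sigma(t)\big)\le|{\bf u}_0|_{\sigma_0}.
\end{equation}
By our hypothesis, (\ref{an5}) forces $\sigma(t)\ge\sigma_0/2$. It holds at
$t=0$. Suppose that it holds at $t_0$, and let $\sigma_1=\sigma(t_0)$. We
have
\[
|e^{t\Delta}\mathbb{P}\nabla\cdot({\bf u}\otimes{\bf w})|_{\sigma_1}
\le Ct^{-1/2}|{\bf u}|_{\sigma_1}|{\bf w}|_{\sigma_1},
\]
and the same bound holds with the $L^2$ norm on the left and on ${\bf w}$.
The usual contraction argument therefore extends the solution to
$[t_0,t_0+\tau_0]$, where $\tau_0>0$ depends only on
$|{\bf u}_0|_{\sigma_0}$. On this interval ${\bf u}$ and $\zeta$ are
continuous in the norm $|\cdot|_{\sigma_1}$. For $t>t_0$ their derivatives
are continuous in the same norm, and
$|{\bf u}_z|_{\sigma_1}\le C'(t-t_0)^{-1/2}$ for some $C'$. By
Carath\'eodory's existence theorem we can solve
\[
\sigma'(t)=-|{\bf u}_z(t)|_{\sigma(t)},\qquad\sigma(t_0)=\sigma_1,
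\]
on this interval, for as long as $\sigma>0$.

Take the Fourier transforms of (\ref{an1}) and (\ref{an2}), estimate the
time derivatives of $|\widehat{\bf u}|$ and $|\widehat\zeta|$, and integrate
against $e^{\sigma(t)|\xi|}$. By (\ref{an4}), for almost every $t>t_0$,
\[
\frac{d}{dt}\big(|{\bf u}|_\sigma+|\zeta|_\sigma\big)+|{\bf u}_{zz}|_\sigma
\le\big(\sigma'+|{\bf u}_z|_\sigma\big)
\big(|D{\bf u}|_\sigma+|D\zeta|_\sigma\big)=0 .
\]
Moreover $|{\bf u}_{zz}|_\sigma\ge2\pi|{\bf u}_z|_\sigma=-2\pi\sigma'$. So
the left side of (\ref{an5}) is nonincreasing. In particular $\sigma$ stays
above $\sigma_0/2$, and (\ref{an5}) holds on $[t_0,t_0+\tau_0]$. Since
$\tau_0$ is fixed, iteration gives (\ref{an5}) for all $t$. The solution is
thus bounded in $L^2\cap L^\infty\subset L^4$, and it is globally regular.
\hfill$\Box$

\end{document}
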